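\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Diagonal $F$-regularity of Determinantal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A35, 13C40; Secondary 13A15, 14M12, 14M15.}

\keywords{Symbolic Power, Diagonal Ideal, Determinantal Ring, Frobenius
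Splitting, Steinberg Module.}

\begin{abstract}
In a regular ring containing a field, an ideal $I$ whose associated
primes have height at most $h$ satisfies $I^{(hn)}\subseteq I^{n}$.
For prime ideals of a generic determinantal ring, Smolkin obtained the
exponent $2hn$. We prove that the exponent $hn$ works for every ideal
of a generic determinantal ring over any field. The same holds for
Pfaffian rings, Pl\"ucker rings and cones over smooth quadrics in at
least four variables. In positive characteristic we show that all these
rings are diagonally $F$-regular. The case of quadrics answers a question
of Carvajal-Rojas and Smolkin.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the comparison of symbolic and ordinary powers of
ideals in a singular ring. Symbolic powers measure the order of vanishing
along a subvariety, while ordinary powers are the ones that can be written
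down from equations. On a smooth variety the two are related by a bound
that depends only on the codimension. Few singular varieties are known to
satisfy the same bound.

Let $I$ be a nonzero proper ideal of a Noetherian domain $R$, and let $S$
be the complement of the union of the associated primes of $I$. The $n$th
\textit{symbolic power} of $I$ is $I^{(n)}=I^{n}R_{S}\cap R$. We write $h$
for the largest height of an associated prime of $I$, and we ask whether
\begin{equation}
I^{(hn)}\subseteq I^{n}\qquad\text{for all }n\geq1.\label{eq:HH}
\end{equation}
Suppose that $R$ is finitely generated over a field $k$ of characteristic
$p>0$, and let $q=p^{e}>1$. An additive map $\varphi:R\to R$ is
\textit{$q^{-1}$-linear} if $\varphi(f^{q}g)=f\varphi(g)$ for all $f,g$.
Let $\mu:R^{\otimes n}\to R$ be the multiplication map, with tensor
products over $k$. Its kernel is the diagonal ideal. The ring $R$ is
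\textit{diagonally $F$-regular} \cite{CS} if for every $n$ and every
$0\neq c\in R$ there are $q$ and $q^{-1}$-linear maps $\varphi$ on $R$ and
$\widehat{\varphi}$ on $R^{\otimes n}$ such that
\[
\varphi(c)=1\qquad\text{and}\qquad\mu\circ\widehat{\varphi}=\varphi\circ\mu .
\]

Ein, Lazarsfeld and Smith proved \eqref{eq:HH} for radical ideals on smooth
complex varieties \cite{ELS}. Hochster and Huneke proved it for all ideals
of regular rings containing a field \cite{HH}, and Johnson gave a refinement
\cite{Jo}. Carvajal-Rojas and Smolkin showed that \eqref{eq:HH} holds for
the prime ideals of a diagonally $F$-regular ring, and that the ring defined
by the $2\times2$ minors of a generic matrix is diagonally $F$-regular
\cite{CS}. They asked whether $k[x_{1},\dots,x_{m}]/(x_{1}^{2}+\dots+x_{m}^{2})$
is diagonally $F$-regular for all $m\geq4$ \cite[Section 5]{CS}. Page, Smolkin
and Tucker found more toric examples among Hibi rings \cite{PST}. For minors
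of arbitrary size, Smolkin used the weaker property of diagonal
$F$-splitting to prove $\fp^{(2hn)}\subseteq\fp^{n}$ for prime ideals $\fp$;
his proof gives the exponent $2h(n-1)+1$ \cite{Sm}. Later Polstra obtained a
uniform linear bound in every $F$-finite strongly $F$-regular domain
\cite{P}, and Luo and Polstra made it explicit in the local case: $h$ is
replaced by $\lceil h/s(R)\rceil\dim R$, where $s(R)$ is the $F$-signature
\cite{LP}. For products of ideals of minors in a determinantal ring of
characteristic zero, the containments are determined in \cite{BMMSS}.

We prove \eqref{eq:HH} for all ideals of all generic determinantal rings, and
we prove that these rings are diagonally $F$-regular in every positive
characteristic. The result also covers Pfaffian rings, Grassmannians, many
varieties of complexes, and smooth quadrics in at least four variables. In
particular the question above has a positive answer for $p\neq2$; for $p=2$
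that ring is not reduced. Smolkin's bound also applies to affine open subsets
of Schubert varieties, and we make no claim in that generality.

All our rings come from one construction. Let $E$ be a subspace of a
representation of a semisimple group $G$, stable under a Borel subgroup $B$.
We consider the ring of functions on the vector bundle $Z=G\times_{B}E$, as
in Kempf's theory of collapsings \cite{K}. We show that this ring is
diagonally $F$-regular whenever the weight of $\det E$ is a sum of distinct
fundamental weights. For cones over flag varieties this condition is also
necessary; see Corollary \ref{cones}. Strong $F$-regularity of collapsings,
under different hypotheses, is due to L\H{o}rincz \cite{Lo}.

One step of the proof has a parallel in Lin's work on the Rees algebra of the
diagonal ideal of two determinantal rings \cite{Li}. Lin expands in the
differences $x_{ij}-y_{ij}$, shows that nothing is lost by inverting one
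element, and then inverts it to split off free variables. We work
with Frobenius powers in place of ordinary powers. Inverting one minor
$\delta$ turns $Z$ into an open subset of $G/B\times\mathbb{A}^{d}$. There the
maps we need come from the expansion of $\prod(x_{i}-y_{i})^{q-1}$ and a
theorem of Andersen and Haboush. Their denominator on $Z$ is $\delta^{q-1}$,
and the condition on $\det E$ ensures that it divides an element of the
Steinberg module. The simplicity of that module then lets us remove $\delta$.
The Steinberg module was used
earlier by Kumar, Lauritzen and Thomsen to split the cotangent bundle of $G/B$
\cite{KLT}.

\section{Main results}

For a matrix $X$ we write $I_{t}(X)$ for the ideal of $t\times t$ minors. If
$X$ is alternating, $\mathrm{Pf}_{2t}(X)$ is the ideal of Pfaffians of size
$2t$.

\begin{thm}
\label{main}Let $k$ be a field, and let $R$ be one of the following rings.
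\begin{enumerate}
\item[(a)] $k[X]/I_{r+1}(X)$, where $X$ is a generic $l\times m$ matrix and
$1\leq r<\min\{l,m\}$.
\item[(b)] $k[X]/\mathrm{Pf}_{2r+2}(X)$, where $X$ is a generic alternating
$m\times m$ matrix and $2\leq2r\leq m-2$.
\item[(c)] The quotient of $k[X_{1},\dots,X_{s}]$ by the entries of the
products $X_{i}X_{i+1}$ and the ideals $I_{r_{i}+1}(X_{i})$. Here $X_{i}$ is
a generic $m_{i-1}\times m_{i}$ matrix, $r_{i}\leq\min\{m_{i-1},m_{i}\}$, and
$r_{i}+r_{i+1}<m_{i}$ for $0<i<s$.
\item[(d)] The Pl\"ucker coordinate ring of a Grassmannian.
\item[(e)] $k[x_{1},\dots,x_{m}]/(f)$, where $m\geq4$ and $f$ defines a smooth
projective quadric.
\end{enumerate}
Let $I$ be a nonzero proper ideal of $R$, and let $h$ be the largest height of
an associated prime of $I$. Then for all $n\geq1$ and $a_{1},\dots,a_{n}\geq0$,
\begin{equation}
I^{(hn+a_{1}+\dots+a_{n})}\subseteq I^{(a_{1}+1)}\cdots I^{(a_{n}+1)}.\label{eq:main}
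\end{equation}
In particular $I^{(hn)}\subseteq I^{n}$. If $k$ has positive characteristic,
then $R$ is diagonally $F$-regular.
\end{thm}

Quadrics in three variables and symmetric matrices cannot be added to this
list.

\begin{example}
In $k[x,y,z]/(xy-z^{2})$ the prime $\fp=(x,z)$ has height one, and $x$ lies in
$\fp^{(2)}$ but not in $\fp^{2}$. More generally, over an algebraically closed
field, a singular ring defined by the minors of a generic symmetric matrix has
class group $\mathbb{Z}/2$ \cite{G}. Torsion in the class group prevents
diagonal $F$-regularity \cite[Section 5]{CS}.
\end{example}

We now set up the common description of the rings in Theorem \ref{main}. Except
in the proof of that theorem, $k$ is algebraically closed from now on.

Let $G$ be a semisimple simply connected group over $k$, let $B$ be a Borel
subgroup, and put $Y=G/B$. We fix a maximal torus in $B$ and take the roots of
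$B$ to be positive. Let $\rho$ be the sum of the fundamental weights. For a
weight $\lambda$, let $\cL(\lambda)$ be the line bundle $G\times_{B}k_{-\lambda}$
on $Y$. It is globally generated if $\lambda$ is dominant. The bundle
$\cL=\cL(\rho)$ is very ample, and $\omega_{Y}\cong\cL^{-2}$. For these facts
see \cite[Part II]{Ja}.

\begin{defn}
\label{thin}Let $V$ be a finite-dimensional $G$-module and let $E\subseteq V$ be
a $B$-stable subspace. We set
\[
Z=\{(gB,v)\in Y\times V\mid v\in gE\},\qquad R(E)=H^{0}(Z,\cO_{Z}).
\]
Let $\chi$ be the sum of the weights of $E$, counted with multiplicity. We call
$E$ \textit{thin} if $\langle\chi,\alpha^{\vee}\rangle\leq1$ for every simple
root $\alpha$, that is, if $\rho-\chi$ is dominant.
\end{defn}

The variety $Z$ is the total space of a subbundle $\cE\subseteq V\otimes\cO_{Y}$
with $\det\cE^{*}=\cL(\chi)$. It is smooth and irreducible, and $Z\to V$ is
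projective. Hence $R(E)$ is a domain and a finite $k[V]$-module. If $G$ is a
product of special linear groups and $B$ is upper triangular, then $\chi$ is a
sequence of integers for each factor. In this case $E$ is thin when consecutive
terms of each sequence drop by at most one.

\begin{lem}
\label{image}Let $W\subseteq V$ be a normal, irreducible, $G$-stable closed
subvariety containing $E$. If $W(K)=G(K)\cdot E(K)$ for every field $K\supseteq k$,
then $R(E)=k[W]$.
\end{lem}

\begin{proof}
The image of $Z\to V$ is $W$, so $k[W]\subseteq R(E)$ is a finite extension of
domains. Take $K=k(W)$. By hypothesis the generic point of $W$ lifts to a
$K$-point of $Z$, which gives a $k[W]$-algebra map $R(E)\to K$. Its kernel
contracts to zero in $k[W]$, so it is zero. Thus $R(E)$ is an integral
extension of $k[W]$ inside $K$, and normality finishes the proof.
\end{proof}

\begin{lem}
\label{list}Each ring in Theorem \ref{main} is isomorphic to $R(E)$ for some
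thin $E$.
\end{lem}

\begin{proof}
The rings in (a), (b) and (c) are normal domains by \cite{BV}, \cite{KL} and
\cite{DS}, respectively, and we apply Lemma \ref{image} to them. The spaces $E$
below are stable under all invertible upper triangular changes of basis. So we
may check $W(K)=G(K)\cdot E(K)$ with general linear groups in place of special
linear groups.

(a) Let $G=\SL_{l}\times\SL_{m}$ and $V=k^{l}\otimes k^{m}$, and put
\[
E=\langle e_{i}\otimes e_{j}\mid i+j\leq r+1\rangle .
\]
The matrices in $E$ have rank at most $r$. Over any field, a matrix of rank
$t\leq r$ is equivalent to $\sum_{i=1}^{t}e_{i}\otimes e_{t+1-i}\in E$. On each
factor of $G$ we have $\chi=(r,r-1,\dots,1,0,\dots,0)$.

(b) Let $G=\SL_{m}$ and $V=\bigwedge^{2}k^{m}$, and put
\[
E=\langle e_{i}\wedge e_{j}\mid i<j,\ i+j\leq2r+1\rangle .
\]
The matrices in $E$ have rank at most $2r$. Over any field, an alternating matrix
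of rank $2t\leq2r$ is congruent to $\sum_{i=1}^{t}e_{i}\wedge e_{2t+1-i}\in E$.
The index $i$ occurs in $2r-i$ basis vectors of $E$ if $i\leq r$, and in $2r+1-i$
of them if $r<i\leq2r$. Hence
\[
\chi=(2r-1,2r-2,\dots,r,\ r,r-1,\dots,1,\ 0,\dots,0).
\]

(c) Let $G=\prod_{i=0}^{s}\SL_{m_{i}}$ and
$V=\bigoplus_{i=1}^{s}\mathrm{Hom}(k^{m_{i}},k^{m_{i-1}})$. Let $E$ consist of
the tuples in which the $(a,b)$ entry of $X_{i}$ vanishes unless
$b-a\geq m_{i}-r_{i}$. Then $X_{i}$ is supported on its first $r_{i}$ rows and
last $r_{i}$ columns, so these tuples are complexes with the required ranks.

Conversely, take a complex over $K$ with ranks $t_{i}\leq r_{i}$. Choose a basis
of each $K^{m_{i}}$ that starts with a basis of the image of $X_{i+1}$, continues
to a basis of the kernel of $X_{i}$, and ends with lifts of the first $t_{i}$
basis vectors of $K^{m_{i-1}}$. Then $X_{i}$ has an identity block of size
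$t_{i}$ in its upper right corner and zeros elsewhere, so the complex lies in
$E(K)$. With $r_{0}=r_{s+1}=0$, on the factor $\SL_{m_{i}}$ we have
\[
\chi=(r_{i+1},\dots,2,1,\ 0,\dots,0,\ -1,-2,\dots,-r_{i}).
\]
For $0<i<s$ at least one zero occurs, because $r_{i}+r_{i+1}<m_{i}$. So $E$ is
thin.

(d) and (e) For a dominant weight $\lambda$, let $V=H^{0}(Y,\cL(\lambda))^{*}$
and let $E$ be its highest weight line. Then $\cE^{*}=\cL(\lambda)$,
$\chi=\lambda$, and $R(E)$ is the ring
\[
R_{\lambda}=\bigoplus_{j\geq0}H^{0}(Y,\cL(j\lambda)).
\]
Grassmannians and smooth quadrics are projectively normal. So the ring in (d) is
$R_{\lambda}$ for a fundamental weight of a special linear group. For $m\geq5$,
the ring in (e) is $R_{\lambda}$ for the fundamental weight of the vector
representation of $\mathrm{Spin}_{m}$. For $m=4$ it is defined by a $2\times2$
determinant, which is a case of (a).
\end{proof}

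By Lemma \ref{list}, Theorem \ref{main} will follow from the next statement and
a change of base field.

\begin{thm}
\label{general}If $E$ is thin, then \eqref{eq:main} holds for every nonzero
proper ideal of $R(E)$. If moreover $k$ has positive characteristic, then $R(E)$
is diagonally $F$-regular.
\end{thm}

In characteristic $p$, let $C_{q}(Z)$ be the set of $q^{-1}$-linear maps of
sheaves $\cO_{Z}\to\cO_{Z}$. Each of them acts on $R(E)$. Everything rests on
the following lemma, which we prove in Section 4.

\begin{lem}
\label{key}Assume that $k$ has characteristic $p>0$ and that $E$ is thin.
\begin{enumerate}
\item For every $0\neq c\in R(E)$ there are $q$ and $\varphi\in C_{q}(Z)$ with
$\varphi(c)=1$.
\item For every $q$ and every $\varphi\in C_{q}(Z)$ there are finitely many
$\varphi_{j},\psi_{j}\in C_{q}(Z)$ such that
\[
\varphi(fg)=\sum_{j}\varphi_{j}(f)\,\psi_{j}(g)\qquad\text{for all }f,g\in R(E).
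\]
\end{enumerate}
\end{lem}

The maps $\varphi_{j}$ lie again in $C_{q}(Z)$, so part (2) can be iterated. For
every $\varphi\in C_{q}(Z)$ and every $n$ we obtain finitely many
$\psi_{ji}\in C_{q}(Z)$ with
\begin{equation}
\varphi(f_{1}\cdots f_{n})=\sum_{j}\psi_{j1}(f_{1})\cdots\psi_{jn}(f_{n})
\qquad\text{for all }f_{1},\dots,f_{n}\in R(E).\label{eq:nfold}
\end{equation}

The passage from \eqref{eq:nfold} to symbolic powers follows the arguments of
\cite{HH} and \cite{CS}. We give it in a form that applies to all ideals and is
easy to reduce modulo $p$.

\begin{lem}
\label{contain}Let $E$ be thin, in any characteristic, and put $R=R(E)$. Let
$\fa=(g_{1},\dots,g_{h})$ with $h\geq1$, let $a_{1},\dots,a_{n}\geq0$, and put
$N=hn+\sum a_{i}$. Let $J_{i}\supseteq\fa^{a_{i}+1}$ be ideals, and let $w\in R$
satisfy $J_{i}:w=J_{i}$ for $1\leq i\leq n$. If $u\in R$ is integral over
$\fa^{N}R_{w}$, then $u\in J_{1}\cdots J_{n}$.
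\end{lem}

\begin{proof}
We may assume $u\neq0$. Suppose first that $k$ has characteristic $p$. Put
$\fb=\fa^{N}R_{w}$, and let $\ell$ be the degree of an equation of integral
dependence of $u$ over $\fb$. Then $(\fb,u)^{\ell}=\fb(\fb,u)^{\ell-1}$, so
$u^{\ell+j}\in\fb^{j}$ for all $j\geq0$. By Lemma \ref{key}(1) there are $q$ and
$\varphi\in C_{q}(Z)$ with $\varphi(u^{n(\ell+1)})=1$. Thus
\[
u=\varphi(u^{q+n(\ell+1)}).
\]
Let $b_{i}=\lceil(h+a_{i})q/N\rceil$. Since $\sum b_{i}\leq q+n$, we can write
$u^{q+n(\ell+1)}=f_{1}\cdots f_{n}$, where $f_{i}$ is a power of $u$ with exponent
at least $\ell+b_{i}$. Then
\[
f_{i}\in\fa^{(h+a_{i})q}R_{w}\subseteq(\fa^{a_{i}+1})^{[q]}R_{w}\subseteq J_{i}^{[q]}R_{w}.
\]
The first inclusion holds because $c_{1}+\dots+c_{h}=(h+a_{i})q$ implies
$\sum_{t}\lfloor c_{t}/q\rfloor>a_{i}$. So $w^{qv}f_{i}\in J_{i}^{[q]}$ for some
$v$. For every $\psi\in C_{q}(Z)$ this gives $w^{v}\psi(f_{i})\in J_{i}$, and hence
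$\psi(f_{i})\in J_{i}$. By \eqref{eq:nfold},
$u=\varphi(f_{1}\cdots f_{n})\in J_{1}\cdots J_{n}$.

Now let $k$ have characteristic zero, and suppose $u\notin J=J_{1}\cdots J_{n}$.
Take the split forms of $G$ and $B$ over $\mathbb{Z}$. There is a finitely
generated $\mathbb{Z}$-algebra $A\subseteq k$ over which $V$ is defined as a free
module and $E$ as a $B$-stable direct summand. This gives a flat model $Z_{A}$ of
$Z$. The finitely many nonzero modules $H^{i}(Z_{A},\cO)$ are finite over $A[V]$.
By generic freeness we may assume that they are free over $A$. Then the formation
of $R_{A}=H^{0}(Z_{A},\cO)$ commutes with every base change.

Enlarge $A$ so that $u$, $w$, the $g_{t}$, the ideals $J_{i}$, the inclusions
$\fa^{a_{i}+1}\subseteq J_{i}$ and the equation of integral dependence are defined
over $A$. After inverting one more element we may assume that
\[
R_{A}/J_{i},\qquad R_{A}/(J_{i},w),\qquad R_{A}/(J,u),\qquad(J,u)/J
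\]
are free over $A$. The last module is nonzero. Let $\kappa$ be an algebraic closure
of the residue field of a maximal ideal of $A$. By freeness, the conditions
$J_{i}:w=J_{i}$ and $u\notin J$ persist in $R_{A}\otimes_{A}\kappa=R(E_{\kappa})$.
The space $E_{\kappa}$ has the same weights as $E$, so it is thin. Since $\kappa$
has positive characteristic, this contradicts the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $R=R(E)$, and let $S$ be the complement of the union of the associated primes
of $I$. The ring $R_{S}$ is semilocal of dimension $h$ and contains the infinite
field $k$. So $h$ general $k$-linear combinations of generators of $I$ generate a
reduction of $I$ at each maximal ideal of $R_{S}$ \cite[Chapter 8]{HS}. Let
$\fa\subseteq I$ be the ideal they generate, and put $N=hn+\sum a_{i}$. An element
$u\in I^{(N)}$ is integral over $\fa^{N}R_{S}$, hence over $\fa^{N}R_{w}$ for some
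$w\in S$. Lemma \ref{contain} with $J_{i}=I^{(a_{i}+1)}$ gives \eqref{eq:main}.

Suppose that $k$ has characteristic $p$. Given $n$ and $c\neq0$, choose $\varphi$
by Lemma \ref{key}(1) and $\psi_{ji}$ as in \eqref{eq:nfold}. Since $k$ is perfect,
$\widehat{\varphi}=\sum_{j}\psi_{j1}\otimes\dots\otimes\psi_{jn}$ is a well-defined
$q^{-1}$-linear map on $R^{\otimes n}$. Equation \eqref{eq:nfold} says that
$\mu\circ\widehat{\varphi}=\varphi\circ\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $k$ is arbitrary. By Lemma \ref{list} and Theorem \ref{general}, the
conclusions hold for $R'=R\otimes_{k}\overline{k}$. The extension $R\subseteq R'$
is faithfully flat and integral. Hence the associated primes of $IR'$ are exactly
the primes lying over those of $I$, and they have the same heights. It follows that
$h$ does not change and that $(IR')^{(j)}=I^{j}R'_{S}\cap R'=I^{(j)}R'$ for all
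$j$. So \eqref{eq:main} descends to $R$.

In characteristic $p$, choose a $k$-linear map $\overline{k}\to k$ that sends $1$ to
$1$. It induces $R^{\otimes n}$-linear retractions
$\pi_{n}:R^{\otimes n}\otimes_{k}\overline{k}\to R^{\otimes n}$ with
$\mu\circ\pi_{n}=\pi_{1}\circ\mu$. Given $0\neq c\in R$, take the maps $\varphi$ and
$\widehat{\varphi}$ for $c$ over $\overline{k}$. The restrictions of
$\pi_{1}\circ\varphi$ to $R$ and of $\pi_{n}\circ\widehat{\varphi}$ to
$R^{\otimes n}$ have the required properties.
\end{proof}

For the cones $R_{\lambda}$ over flag varieties, thinness is the exact condition.

\begin{cor}
\label{cones}For a nonzero dominant weight $\lambda$ the following are equivalent.
\begin{enumerate}
\item $\lambda$ is a sum of distinct fundamental weights.
\item The containment \eqref{eq:main} holds for all nonzero proper ideals of
$R_{\lambda}$.
\item $\fp^{(2)}=\fp^{2}$ for every prime $\fp$ of height one in $R_{\lambda}$.
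\end{enumerate}
In positive characteristic they hold if and only if $R_{\lambda}$ is diagonally
$F$-regular.
\end{cor}

\begin{proof}
By Theorem \ref{general}, (1) implies (2) and, in positive characteristic, diagonal
$F$-regularity. Each of these implies (3), the latter by \cite[Theorem 4.1]{CS}.

Suppose that (1) fails. Then $\lambda-2\varpi$ is dominant for some fundamental
weight $\varpi$. Let $P$ be the parabolic subgroup with
$\mathrm{Proj}\,R_{\lambda}=G/P$. The bundles $\cL(\varpi)$ and
$\cL(\lambda-2\varpi)$ descend to $G/P$ and have nonzero sections $\sigma$ and
$\tau$. Let $\fp$ be the homogeneous prime of a component of the divisor of
$\sigma$. Then $\fp$ has height one, and $\sigma^{2}\tau$ is a nonzero element of
degree one in $\fp^{(2)}$. The ideal $\fp^{2}$ contains no such element.
\end{proof}

\section{Some linear algebra}

This section collects the facts on $q^{-1}$-linear maps needed for Lemma \ref{key}.
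From here on $k$ has characteristic $p>0$, and $q=p^{e}>1$.

Let $\cM$ be a line bundle on a smooth variety $W$. We write $C_{q}(W,\cM)$ for the
set of additive maps of sheaves $\theta:\cM\to\cO_{W}$ with
$\theta(f^{q}m)=f\theta(m)$. In other words,
$C_{q}(W,\cM)=\mathrm{Hom}(F_{*}^{e}\cM,\cO_{W})$, where $F$ is the Frobenius
morphism. For any line bundle $\cA$, such a map induces a map
\[
\theta:\cM\otimes\cA^{q}\to\cA,\qquad\theta(m\otimes a^{q})=\theta(m)a.
\]
Duality for $F^{e}$ provides a trace map $\Tr_{W}\in C_{q}(W,\omega_{W}^{1-q})$,
compatible with open immersions, such that
\begin{equation}
H^{0}(W,\cM^{-1}\otimes\omega_{W}^{1-q})\longrightarrow C_{q}(W,\cM),\qquad
\sigma\longmapsto\Tr_{W}(\sigma\,\cdot\,)\label{eq:dual}
\end{equation}
is bijective. For $e=1$ see \cite[Section 1.3]{BK}; the general case follows by
iteration.

\begin{defn}
Finite families $s_{i}\in H^{0}(W,\cM)$ and $\varepsilon_{i}\in C_{q}(W,\cM)$ are
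\textit{dual bases} for $\cM$ if every local section $m$ of $\cM$ satisfies
\begin{equation}
m=\sum_{i}\varepsilon_{i}(m)^{q}\,s_{i}.\label{eq:basis}
\end{equation}
\end{defn}

Dual bases exist when $F_{*}^{e}\cM$ is a trivial vector bundle. By trivializing
$\cA$ locally, we see that \eqref{eq:basis} then holds also for the sections of
$\cM\otimes\cA^{q}$.

We use the same symbol for a line bundle on $Y$ and for its pullbacks. Let
$x_{1},\dots,x_{d}$ be coordinates on $\mathbb{A}^{d}$. For $\theta\in C_{q}(Y,\cM)$
and $\beta\in\{0,\dots,q-1\}^{d}$, define
$\theta^{[\beta]}\in C_{q}(Y\times\mathbb{A}^{d},\cM)$ by
\[
\theta^{[\beta]}(m\,x^{\gamma})=\begin{cases}
\theta(m)\,x^{(\gamma-\beta)/q} & \text{if }\gamma\equiv\beta\pmod q,\\
0 & \text{otherwise,}
\end{cases}
\]
where $m$ is a local section of $\cM$ on $Y$. When $Y$ is a point, the next lemma
expresses the identity
\[
\prod_{i=1}^{d}(x_{i}-y_{i})^{q-1}=\sum_{\beta}\prod_{i=1}^{d}x_{i}^{\beta_{i}}y_{i}^{q-1-\beta_{i}},
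\]
in which each monomial $x^{\beta}$ is paired with its dual under the trace.

\begin{lem}
\label{product}If $s_{i}$ and $\varepsilon_{i}$ are dual bases for $\cM$ on $Y$, then
$s_{i}x^{\beta}$ and $\varepsilon_{i}^{[\beta]}$ are dual bases for $\cM$ on
$Y\times\mathbb{A}^{d}$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:basis} are additive and commute with multiplication by $q$th
powers. So it is enough to test a section $mx^{\gamma}$ with $m$ coming from $Y$.
Write $\gamma=q\gamma'+\beta$. Only this $\beta$ contributes, and the right side is
$\sum_{i}\varepsilon_{i}(m)^{q}x^{q\gamma'}s_{i}x^{\beta}=mx^{\gamma}$.
\end{proof}

We return to the bundle $Z$ of Definition \ref{thin}. Let $d=\dim E$, and choose
linear forms $x_{1},\dots,x_{d}$ on $V$ that restrict to a basis of $E^{*}$. They are
sections of $\cE^{*}$, and
\[
\delta=x_{1}\wedge\dots\wedge x_{d}\in H^{0}(Y,\cL(\chi))
\]
is a nonzero maximal minor of the inclusion $\cE\subseteq V\otimes\cO_{Y}$. Let
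$U\subseteq Y$ be the open set where $\delta\neq0$. The morphism
$Z\to Y\times\mathbb{A}^{d}$ given by the $x_{i}$ is an isomorphism over $U$. We
regard $U\times\mathbb{A}^{d}$ as an open subset of both varieties. The next lemma
bounds the denominators that appear when we pass from one to the other.

\begin{lem}
\label{extend}Let $\cM$ be a line bundle on $Y$, and let
\[
\theta\in C_{q}(Y\times\mathbb{A}^{d},\ \cM\otimes\cL(\chi)^{q-1}).
\]
Then the map $m\mapsto\theta(\delta^{q-1}m)$ on $U\times\mathbb{A}^{d}$ extends to an
element of $C_{q}(Z,\cM)$.
\end{lem}

\begin{proof}
An extension is unique, so we may work over an affine open subset of $Y$ on which
$\cM$, $\cE$ and $\omega_{Y}$ are trivial. Let $\eta$ generate $\omega_{Y}$, and let
$z_{1},\dots,z_{d}$ be linear coordinates on the fibers of $Z$. Then $\delta$ is the
determinant of the matrix that expresses the $x_{i}$ in terms of the $z_{j}$. The forms
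\[
\Omega_{x}=\eta\wedge dx_{1}\wedge\dots\wedge dx_{d},\qquad
\Omega_{z}=\eta\wedge dz_{1}\wedge\dots\wedge dz_{d}
\]
generate the canonical bundles of $Y\times\mathbb{A}^{d}$ and $Z$, and
$\Omega_{x}=\delta\,\Omega_{z}$. Under \eqref{eq:dual}, $\theta$ corresponds to
$f\,\Omega_{x}^{1-q}$ for a regular function $f$, which pulls back to a regular
function on $Z$. So $\theta(\delta^{q-1}\,\cdot\,)$ corresponds to
$\delta^{q-1}f\,\Omega_{x}^{1-q}=f\,\Omega_{z}^{1-q}$, and this section is regular on $Z$.
\end{proof}

\section{The Steinberg module}

We now prove Lemma \ref{key}. After recalling two facts about the Steinberg module,
we show in Lemma \ref{factor} that multiplication by any of its elements can be
expanded in maps that are regular on $Z$. Lemma \ref{split} produces splittings, and
Lemma \ref{mult} shows that every map on $Z$ is a sum of multiples of such elements.

Throughout, $E$ is thin. So the line bundle $\cN=\cL(\rho-\chi)$ is globally generated,
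and
\begin{equation}
\omega_{Z}^{-1}\cong\omega_{Y}^{-1}\otimes\det\cE\cong\cL\otimes\cN.\label{eq:canonical}
\end{equation}
We write $\St_{q}=H^{0}(Y,\cL^{q-1})$. For each $q$ we fix a nonzero section
$t\in H^{0}(Y,\cN^{q-1})$, so that $\delta^{q-1}t$ is a nonzero element of $\St_{q}$.

\begin{thm}[Steinberg; Andersen \cite{A}, Haboush \cite{Ha}]
\label{AH}The $G$-module $\St_{q}$ is simple, and $F_{*}^{e}\cL^{q-1}$ is a trivial
vector bundle on $Y$.
\end{thm}

See also \cite[II.3.18--3.19]{Ja}. Let $s_{i}\in\St_{q}$ and
$\varepsilon_{i}\in C_{q}(Y,\cL^{q-1})$ be dual bases. If $0\neq s\in\St_{q}$, then
some $\varepsilon_{i}(s)$ is a nonzero constant, by \eqref{eq:basis}. Since
$\omega_{Y}^{1-q}\cong\cL^{2(q-1)}$, it follows from \eqref{eq:dual} that
\begin{equation}
\Tr_{Y}(s's)=1\qquad\text{for some }s'\in\St_{q}.\label{eq:pair}
\end{equation}

\begin{lem}
\label{factor}For every $s\in\St_{q}$ there are finitely many
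$u_{j}\in H^{0}(Z,\cL^{q-1})$ and $\psi_{j}\in C_{q}(Z)$ such that
\[
s\,f=\sum_{j}\psi_{j}(f)^{q}\,u_{j}
\]
for every local section $f$ of $\cO_{Z}$.
\end{lem}

\begin{proof}
The elements $s$ with this property form a $k$-subspace of $\St_{q}$. The group $G$
acts on $Z$ and on $\cL$. If $u_{j}$ and $\psi_{j}$ work for $s$, then $gu_{j}$ and
$g\psi_{j}g^{-1}$ work for $gs$. So the subspace is a $G$-submodule, and by Theorem
\ref{AH} it suffices to show that it contains $\delta^{q-1}t$.

On $U\times\mathbb{A}^{d}$, Lemma \ref{product} gives
\[
\delta^{q-1}t\,f=\sum_{i,\beta}\varepsilon_{i}^{[\beta]}(\delta^{q-1}t\,f)^{q}\ s_{i}x^{\beta}.
\]
The sections $s_{i}x^{\beta}$ are regular on $Z$. By Lemma \ref{extend} with
$\cM=\cN^{q-1}$, each map $f\mapsto\varepsilon_{i}^{[\beta]}(\delta^{q-1}tf)$ extends
to an element of $C_{q}(Z)$. The identity holds on a dense open subset of $Z$, so it
holds on $Z$.
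\end{proof}

\begin{lem}
\label{split}Let $0\neq c\in R(E)$. For every sufficiently large $q$ there are
$s'\in\St_{q}$ and $\theta\in C_{q}(Z,\cL^{q-1})$ with $\theta(s'c)=1$.
\end{lem}

\begin{proof}
On $U\times\mathbb{A}^{d}$ write $c=\sum_{\gamma}c_{\gamma}x^{\gamma}$ with
$c_{\gamma}\in H^{0}(U,\cO_{Y})$, and fix $\beta$ with $c_{\beta}\neq0$. Take $q$
larger than every exponent in this sum, and so large that $\delta^{q-1}c_{\beta}$
extends to a section of $\cL(\chi)^{q-1}$ on $Y$. Then $s=\delta^{q-1}t\,c_{\beta}$ is
a nonzero element of $\St_{q}$. Choose $s'$ as in \eqref{eq:pair}, and set
\[
\theta(m)=\Tr_{Y}^{[\beta]}(\delta^{q-1}t\,m).
\]
By Lemma \ref{extend} with $\cM=\cL^{q-1}\otimes\cN^{q-1}$, this defines an element of
$C_{q}(Z,\cL^{q-1})$. The only exponent of $c$ congruent to $\beta$ modulo $q$ is
$\beta$ itself. Hence $\theta(s'c)=\Tr_{Y}(s's)=1$.
\end{proof}

The proof of the next lemma adapts the method of Ramanan and Ramanathan \cite{RR}: a
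splitting carries surjectivity from high powers of a line bundle down to the bundle
itself.

\begin{lem}
\label{mult}Let $\cA$ be a very ample line bundle on $Y$, and let $\cA'$ be a globally
generated one. Then the multiplication map
\[
H^{0}(Y,\cA)\otimes_{k}H^{0}(Z,\cA')\longrightarrow H^{0}(Z,\cA\otimes\cA')
\]
is surjective.
\end{lem}

\begin{proof}
The products of sections of $\cA$ with sections of $\cA'$ define a closed embedding of
$Y$ in a projective space $\mathbb{P}$. Then $Z$ is closed in $\mathbb{P}\times V$. By
Serre vanishing, for large $q$ the $k[V]$-module $H^{0}(Z,(\cA\otimes\cA')^{q})$ is
generated by the monomials of degree $q$ in these products. Take $q$ large enough for
this and for Lemma \ref{split} with $c=1$, so that $\theta(s')=1$.

Let $\sigma\in H^{0}(Z,\cA\otimes\cA')$. We can write $\sigma^{q}=\sum_{j}v_{j}w_{j}$
with $v_{j}\in H^{0}(Y,\cA^{q})$ and $w_{j}\in H^{0}(Z,(\cA')^{q})$. By
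\eqref{eq:basis} on $Y$,
\[
s'v_{j}=\sum_{i}\varepsilon_{i}(s'v_{j})^{q}\,s_{i},\qquad\varepsilon_{i}(s'v_{j})\in H^{0}(Y,\cA).
\]
Therefore
\[
\sigma=\theta(s'\sigma^{q})=\sum_{j}\theta(s'v_{j}w_{j})=\sum_{i,j}\varepsilon_{i}(s'v_{j})\,\theta(s_{i}w_{j}),
\]
and each $\theta(s_{i}w_{j})$ lies in $H^{0}(Z,\cA')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For (1), take $\varphi=\theta(s'\,\cdot\,)$ with $\theta$ and $s'$ from Lemma \ref{split}.

For (2), let $\varphi\in C_{q}(Z)$. By \eqref{eq:dual} and \eqref{eq:canonical},
$\varphi=\Tr_{Z}(\sigma\,\cdot\,)$ for some $\sigma\in H^{0}(Z,\cL^{q-1}\otimes\cN^{q-1})$.
By Lemma \ref{mult} with $\cA=\cL^{q-1}$ and $\cA'=\cN^{q-1}$, the section $\sigma$ is a
finite sum of products $sw$ with $s\in\St_{q}$ and $w\in H^{0}(Z,\cN^{q-1})$. The
assertion is additive in $\varphi$, so we may assume $\sigma=sw$. Take $u_{j}$ and
$\psi_{j}$ for $s$ from Lemma \ref{factor}, and put
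$\varphi_{j}=\Tr_{Z}(u_{j}w\,\cdot\,)\in C_{q}(Z)$. Then
\[
\varphi(fg)=\Tr_{Z}(wf\cdot sg)=\sum_{j}\Tr_{Z}\bigl(wf\,\psi_{j}(g)^{q}u_{j}\bigr)
=\sum_{j}\varphi_{j}(f)\,\psi_{j}(g).\qedhere
\]
\end{proof}

We close by writing out the objects of the proof in a small case.

\begin{example}
Let $X$ be a generic $3\times4$ matrix and let $R=k[X]/I_{3}(X)$. Then
$G=\SL_{3}\times\SL_{4}$ and
\[
E=\left\{ \begin{pmatrix}* & * & 0 & 0\\
* & 0 & 0 & 0\\
0 & 0 & 0 & 0
\end{pmatrix}\right\} ,\qquad\chi=(2,1,0;\ 2,1,0,0).
\]
Take the linear forms $x_{11},x_{12},x_{21}$. For $(g,g')\in G$, let $\Delta_{i}$ and
$\Delta'_{i}$ be the leading principal minors of size $i$ of $g$ and $g'$. The section
$\delta$ is a $3\times3$ minor of the Kronecker product of the upper left $2\times2$
blocks of $g$ and $g'$, and it equals $\Delta_{1}\Delta_{2}\Delta'_{1}\Delta'_{2}$. The
weight $\rho-\chi$ is the third fundamental weight of $\SL_{4}$, so we may take
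$t=(\Delta'_{3})^{q-1}$. For every prime $\fp$ of height two in $R$, Theorem \ref{main}
gives $\fp^{(2n)}\subseteq\fp^{n}$, where the argument of \cite{Sm} gives
$\fp^{(4n-3)}\subseteq\fp^{n}$.
\end{example}

\end{document}
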